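\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fco}{\mathfrak{co}}
\newcommand{\jV}{{\rm V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Bounded wedge regions, modular flows\\ and euclidean Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
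We determine the bounded regions in causal manifolds that carry a modular flow. The cone field is only assumed to be Lipschitz, with indecomposable cones. It need not be homogeneous or Lorentzian, and the linear type of the cones may vary. We show that a relatively compact causally convex domain with a timelike flow generated by an Euler element is isomorphic to the positive cone of a simple euclidean Jordan algebra, with the flow acting by dilations. For small double cones this holds for every timelike flow of causal automorphisms.

It follows that only symmetric cones admit a Penrose compactification, and that bounded wedge regions characterize causal flag manifolds and their open orbits among causal homogeneous spaces of arbitrary Lie groups. The main tool is a Korn inequality for cone fields, which also shows that the infinitesimal symmetries of a causal manifold are finite-dimensional.

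\noindent{\bf Keywords:} causal manifold, modular flow, wedge region, Jordan algebra, causal flag manifold, Korn inequality
\end{abstract}

\tableofcontents

\section{Introduction}

By a {\it causal manifold} we mean a smooth manifold $M$ of dimension $n\geq2$ with a locally Lipschitz field of pointed generating closed convex cones $C_x\subseteq T_xM$. We assume throughout that these cones are {\it indecomposable}, i.e., not direct sums of two smaller cones. Examples are Lorentzian and Lorentz--Finsler spacetimes of dimension at least $3$, and causal homogeneous spaces with indecomposable cones. We call a $C^1$ vector field {\it conformal} if its local flow preserves the cone field. A {\it timelike flow} on an open set $W$ is the flow $(\alpha_t)$ of a complete conformal vector field $Z$ on $W$ with $Z(x)\in C_x^\circ$ for all $x\in W$.

Such flows occur in Algebraic Quantum Field Theory when the modular group of a local algebra acts geometrically. The basic bounded example is the flow found by Hislop and Longo on a double cone in Minkowski space \cite{HL82}. For nets covariant under a Lie group, Morinelli and Neeb proved that a non-central modular generator is an {\it Euler element} \cite{MN24}: its adjoint action is non-zero and diagonalizable with eigenvalues in $\{-1,0,1\}$. The corresponding flows are called {\it modular}. The components of the set on which such a flow is timelike are its {\it wedge regions}.

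Every simple euclidean Jordan algebra $\jV$ of rank at least $2$ provides a bounded example. The Cayley transform identifies its open positive cone $\jV_+$ with the double cone $\mathcal D_\jV=(e-\jV_+)\cap(-e+\jV_+)$, and the dilations of $\jV_+$ become a modular flow. Neeb showed that the conformal completions $\hat\jV$ are the only causal flag manifolds of simple Lie groups \cite[Thm.~2.5]{Ne25}; see also \cite{MdR07}. He also showed that $\mathcal D_\jV$ is the wedge region of the non-compactly causal Makarevi\v c spaces in $\hat\jV$ \cite[\S3.3]{Ne25}. These results start from a transitive semisimple group with parabolic stabilizers. They leave open whether Jordan algebras are a consequence of that assumption or of the modular flow itself.

We show that the flow suffices. A {\it bounded domain} is a connected, open, relatively compact and causally convex subset of a causal manifold that has a time function (Section~\ref{sec:4}).

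\begin{main}
Let $W$ be a bounded domain with a timelike flow $(\alpha_t)$, generated by $Z$. Assume one of the following:
\begin{itemize}
\item[\rm(E)] $[Z,Y]=\mu Y$ for a conformal vector field $Y\neq0$ on $W$ and a real $\mu\neq0$. This holds for every modular flow.
\item[\rm(S)] $W$ is a sufficiently small double cone, in the sense of Theorem~\ref{thm:small}.
\end{itemize}
Then there exist a simple euclidean Jordan algebra $\jV$, a number $\lambda>0$ and a causal $C^1$-diffeomorphism $W\to\jV_+$ which transforms $\alpha_t$ into multiplication by $e^{\lambda t}$.
\end{main}

No transitive group is given, and the flow is not assumed to extend to the boundary of $W$. The theorem has the following consequences.
\begin{itemize}
\item Timelike flows on small double cones exist only in flat Jordan geometry (Corollary~\ref{cor:local}). This is a geometric converse of the Hislop--Longo Theorem.
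\item A vector space with a constant cone has a Penrose compactification only if the cone is symmetric (Corollary~\ref{cor:penrose}).
\item If a wedge region of a causal homogeneous space is isomorphic to a bounded domain, then the space is locally an open orbit in some $\hat\jV$. If the region is bounded in the space itself, then the space covers $\hat\jV$ (Theorem~\ref{thm:hom}).
\end{itemize}
Some hypothesis like (E) or (S) is necessary, as time translations on Minkowski space show (Remark~\ref{rem:sharp}). We do not classify these remaining degenerate flows.

For smooth Lorentzian metrics, geometric modular flows are known to be conformal \cite{Ke93,So24}. In that setting, flatness along contracting conformal flows is obtained by showing that the Weyl tensor decays; see Frances \cite{Fr07,Fr12}. Galiay characterized double cones by their symmetries among proper domains in a given causal flag manifold \cite{Ga24}. In our situation there is neither a curvature tensor nor an ambient model. We show instead that conformal vector fields satisfy an overdetermined elliptic inequality. It yields an expansion of $Z$ at the two endpoints of the flow lines. This identifies $W$ with a future cone at one end and with a past cone at the other. The last step uses Walsh's theorem that a cone with an order-reversing bijection is symmetric \cite{Wa18,Wa20}.

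Proposition~\ref{prop:liouville} extends the infinitesimal form of Bertram's Liouville Theorem \cite{Be96} to all indecomposable cones. It parallels the description of complete holomorphic vector fields on tube domains in \cite{KMO70}. The passage from finite type to a Korn inequality is classical \cite{Nc66,Sm70}, and the iteration over scales follows Campanato's method in elliptic regularity theory.

The {\bf structure of this paper} is as follows. Section~\ref{sec:2} treats constant cones. Section~\ref{sec:3} describes conformal vector fields of Lipschitz cone fields near boundary points. Case (E) is proved in Section~\ref{sec:4} and case (S) in Section~\ref{sec:5}. Section~\ref{sec:6} contains the applications, and Section~\ref{sec:7} lists open problems.

\medskip\noindent{\bf Notation:}
\begin{itemize}
\item $E$ is a euclidean vector space of dimension $n\geq 2$, identified with its dual. For a cone $C\subseteq E$, we write $C^\circ$ for its interior and $C^\star$ for the dual cone.
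\item $\fl(C)=\{A\in\End(E): e^{\R A}C=C\}$.
\item For a polynomial vector field $u$ of degree $\leq2$, $|u|$ is the sum of the norms of its three homogeneous components.
\item $\|\cdot\|_S$ is the norm of the Sobolev space $H^{1,2n}(S)$. For bounded convex $S$ it dominates the supremum norm on $\ol S$.
\item $K$ denotes a constant that may change from line to line.
\end{itemize}

\section{Infinitesimal symmetries of convex cones}\label{sec:2}

In this section $C\subseteq E$ is an indecomposable pointed generating closed convex cone and $\fl=\fl(C)$. We determine the vector fields $Y$ with $dY\in\fl$ and derive an estimate for approximate solutions.

\subsection{The prolongations}

We call $(v,\phi)\in C\times C^\star$ an {\it incident pair} if $\phi(v)=0$. By \cite{SV70},
\begin{equation}\label{eq:SV}
\fl=\{A\in\End(E):\phi(Av)=0\text{ for all incident pairs }(v,\phi)\}.
\end{equation}

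\begin{lem}\label{lem:lin}
{\rm(a)} If $A\in\fl$ and $AC\subseteq C$, then $A=\lambda\mathbf1$ with $\lambda\geq0$.

{\rm(b)} $\fl$ contains no element of rank one.
\end{lem}

\begin{proof}
(a) For $v\in C$ and $t>0$, both $e^{-tA}v$ and $v-e^{-tA}v=\int_0^tAe^{-sA}v\,ds$ lie in $C$. Hence every extreme vector of $C$ is an eigenvector of $A$. So $C$ is the direct sum of its intersections with the eigenspaces, and there is only one eigenvalue.

(b) If $A\in\fl$ has rank one and $A^2=0$, then $C$ contains a line $v+\R Av$, which is impossible. Otherwise $A$ is a multiple of a projection $P$. Then $\mathbf1-P=\lim_{t\to-\infty}e^{tP}$ and $P=\lim_{t\to\infty}e^{-t}e^{tP}$ preserve $C$, so that $C$ decomposes.
\end{proof}

The prolongation $\fl^{(k)}$ consists of the symmetric $(k+1)$-linear maps $f\colon E^{k+1}\to E$ with $f(u_1,\dots,u_k,\cdot)\in\fl$. For $b\in\fl^{(1)}$ we put $\tau_b(u)=\tr b(u,\cdot)$. On $C^\circ$ we consider
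\[ F(x)=\log\int_{C^\star}e^{-\phi(x)}\,d\phi \]
and its positive definite Hessian $g_x$.

\begin{lem}\label{lem:hess}
For $x\in C^\circ$, $u\in E$, $\phi\in C^\star$ and $b\in\fl^{(1)}$, we have
\[ g_x(x,x)=n,\qquad g_x(u,b(x,x))=\tau_b(u),\qquad |\phi(u)|\leq2^ng_x(u,u)^{1/2}\phi(x). \]
\end{lem}

\begin{proof}
For $A\in\fl$ we have $F(e^{tA}x)=F(x)-t\tr A$, hence $dF(x)(Ax)=-\tr A$. Differentiating in the direction $u$ gives $g_x(u,Ax)=-dF(x)(Au)$. The first formula is the case $A=\mathbf1$, $u=x$. For $A=b(x,\cdot)$ we obtain
\[ g_x(u,b(x,x))=-dF(x)\big(b(u,\cdot)x\big)=\tau_b(u). \]

The number $g_x(u,u)$ is the variance of $\phi(u)$ for the probability measure on $C^\star$ proportional to $e^{-\phi(x)}d\phi$. Let $\mathbb E$ denote the mean over the base $\Lambda=\{\phi\in C^\star:\phi(x)=1\}$. In polar coordinates,
\[ g_x(u,u)=n(n+1)\,\mathbb E[\phi(u)^2]-n^2\,\mathbb E[\phi(u)]^2\geq\mathbb E[\phi(u)^2]. \]
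Let $m$ be the maximum of $|\phi(u)|$ on $\Lambda$. Contracting $\Lambda$ by the factor $1/4$ towards a maximum point gives a set of relative measure $4^{1-n}$ on which $|\phi(u)|\geq m/2$. Thus $m^2\leq4^n\,\mathbb E[\phi(u)^2]$.
\end{proof}

\begin{prop}[Liouville Theorem for cones]\label{prop:liouville}
For $e\in C^\circ$, the map $\fl^{(1)}\to E$, $b\mapsto b(e,e)$, is injective. Moreover $\fl^{(2)}=\{0\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hess}, $b(e,e)=0$ implies $\tau_b=0$, and $\tau_b=0$ implies $b=0$.

Let $v$ be an extreme vector of $C$ and $b\in\fl^{(1)}$. As $x\to v$ in $C^\circ$, the number $g_x(b(x,x),b(x,x))=\tau_b(b(x,x))$ stays bounded. The inequality in Lemma~\ref{lem:hess} gives $Kv\pm b(v,v)\in C$ in the limit, so that $b(v,v)\in\R v$. The Cauchy--Schwarz inequality for $\tau_b(x)=g_x(x,b(x,x))$ gives, again in the limit,
\begin{equation}\label{eq:CS}
\tau_b(v)^2\leq n\,\tau_b(b(v,v)).
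\end{equation}

Now let $f\in\fl^{(2)}$. For each $w\in E$ we have $b=f(w,\cdot,\cdot)\in\fl^{(1)}$. Hence $f(v,v,\cdot)\in\fl$ has range in $\R v$, and it vanishes by Lemma~\ref{lem:lin}(b). So $b(v,v)=0$, and $\tau_b(v)=0$ by \eqref{eq:CS}. The extreme vectors span $E$, so that $\tau_b=0$ and $b=0$. Therefore $f=0$.
\end{proof}

\subsection{A Korn inequality}

Let $\pi\colon\End(E)\to\End(E)/\fl$ be the quotient map. We write
\[ \g(C)=\{x\mapsto a+Ax+b(x,x):a\in E,\ A\in\fl,\ b\in\fl^{(1)}\}. \]
This space is invariant under translations and dilations, and $\dim\g(C)\leq2n+\dim\fl$. If $C=\ol{\jV_+}$ for a simple euclidean Jordan algebra, it contains the conformal Lie algebra $\fco(\jV)$. The two then coincide for dimension reasons.

\begin{prop}\label{prop:korn}
Let $S\subseteq E$ be bounded, open and convex. The solutions of $\pi\,dY=0$ on $S$ are the elements of $\g(C)$, and
\[ \min_{u\in\g(C)}\|Y-u\|_S\leq K\|\pi\,dY\|_{L^{2n}(S)}\quad\text{for }Y\in H^{1,2n}(S). \]
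\end{prop}

\begin{proof}
The relation $\fl^{(2)}=\{0\}$ says that the linear map $\nabla^3Y\mapsto\nabla^2(\pi\,dY)$ on jets is injective. So the third derivatives of $Y$ are linear combinations, with constant coefficients, of the second derivatives of $\pi\,dY$. This gives the first assertion.

On bounded Lipschitz domains we have Ne\v cas' inequality \cite{Nc66}
\[ \|f\|_{L^{2n}}\leq K\big(\|f\|_{H^{-2,2n}}+\|\nabla^2f\|_{H^{-2,2n}}\big). \]
For $f=dY$ it yields $\|Y\|_S\leq K(\|Y\|_{L^{2n}}+\|\pi\,dY\|_{L^{2n}})$. The embedding $H^{1,2n}(S)\to L^{2n}(S)$ is compact. Hence $Y\mapsto\pi\,dY$ has closed range, which is the asserted estimate.
\end{proof}

\section{Conformal vector fields}\label{sec:3}

We now pass to variable cones. We fix a chart of $M$ with values in a neighborhood of $0\in E$. The Lipschitz condition means that
\[ \dist(v,C_y)\leq L|x-y|\,|v|\quad\text{for }v\in C_x. \]
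We put $C=C_0$ and keep the notation $\fl$, $\pi$, $\g(C)$ for this cone.

\subsection{Approximation by polynomials}

\begin{lem}\label{lem:ineq}
There is a constant $K$ such that all conformal vector fields $Y$ satisfy
\[ |\pi\,dY(x)|\leq K\big(|Y(x)|+|x|^{1/2}|dY(x)|\big). \]
\end{lem}

\begin{proof}
Let $(v,\phi)$ be an incident pair of $C_x$. The flow of $Y$ maps $v$ to $v+t\,dY(x)v+o(t)$, and this vector has distance at most $L|t||Y(x)||v|+o(t)$ from $C_x$. Applying $\phi$ and using both signs of $t$, we get
\begin{equation}\label{eq:kill}
|\phi(dY(x)v)|\leq L|Y(x)|\,|v|\,|\phi|.
\end{equation}

For $z\in E$, let $v_x$ be the nearest point to $z$ in $C_x$, and put $\phi_x=v_x-z$. Then $(v_x,\phi_x)$ is an incident pair of $C_x$, and all incident pairs arise in this way. From $v_x-v_0=\phi_x-\phi_0$ we obtain
\[ |v_x-v_0|^2=-\phi_x(v_0)-\phi_0(v_x)\leq2L|x|\,|z|^2. \]
By \eqref{eq:SV}, finitely many pairs $(v_0,\phi_0)$ define $\fl$. The lemma follows by applying \eqref{eq:kill} to the corresponding pairs $(v_x,\phi_x)$.
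\end{proof}

\begin{prop}\label{prop:approx}
For every bounded open convex $S\subseteq E$ there are $K,\rho_0>0$ with the following property. Suppose that $z+r\ol S$ lies in the ball of radius $\rho\leq\rho_0$ about $0$, and that $Y$ is conformal on a neighborhood of $z+r\ol S$. Then there is a $u\in\g(C)$ with
\[ \|Y(z+r\,\cdot)-u\|_S\leq K\rho^{1/2}|u|. \]
\end{prop}

\begin{proof}
Put $\tilde Y=Y(z+r\,\cdot)$. Since $r\leq K\rho$, Lemma~\ref{lem:ineq} gives $\|\pi\,d\tilde Y\|_{L^{2n}(S)}\leq K\rho^{1/2}\|\tilde Y\|_S$. Proposition~\ref{prop:korn} provides $u$ with
\[ \|\tilde Y-u\|_S\leq K\rho^{1/2}(\|\tilde Y-u\|_S+|u|). \]
For small $\rho$ the first term on the right can be absorbed.
\end{proof}

\begin{cor}\label{cor:uc}
A conformal vector field on a connected open set which vanishes on a non-empty open subset vanishes identically.
\end{cor}

\begin{proof}
Otherwise the interior $U$ of its zero set has a boundary point that is touched by a ball contained in $U$. Take this point as the origin, and apply Proposition~\ref{prop:approx} to the unit ball $S$, with $z=0$ and small $r=\rho$. The rescaled field vanishes on a ball of radius $1/4$ in $S$. Hence $|u|\leq Kr^{1/2}|u|$, so that $u=0$. The field then vanishes near the origin, a contradiction.
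\end{proof}

\subsection{Behavior at boundary points}

Fix concentric open balls $B$ and $B_0$ with $\ol B\subseteq B_0$ and $0\notin\ol{B_0}$. Let $S$ be the interior of the convex hull of $\{0\}\cup B_0$. Choose $c>0$ such that $B\cup\frac12B\subseteq y+S$ for $|y|\leq c$.

Let $W$ be open. We call $q\in\ol W$ {\it accessible at scale $r$} if
\[ w+r\ol S\subseteq W\quad\text{for all }w\in W\text{ with }|w-q|\leq cr. \]
We call $q$ {\it accessible} if this holds for all small $r$, for some chart centered at $q$ and some $B_0$. Points of $W$ are accessible. For a vector field $Y$ on $W$ we put $Y_r(x)=Y(q+rx)$. We write $u_r$ for the orthogonal projection of $Y_r$ onto $\g(C)$ in $L^2(B)$.

\begin{lem}\label{lem:scales}
There are $K,\rho_0>0$, independent of $W$, $q$ and $Y$, with the following property. If $Y$ is conformal on $W$, $q$ is accessible at scale $r$ and $|q|+r\leq\rho\leq\rho_0$, then
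\begin{align}
\big|Y(w)-u_r\big(\tfrac{w-q}{r}\big)\big|&\leq K\rho^{1/2}|u_r|\quad\text{for }w\in W,\ |w-q|\leq cr,\label{eq:1}\\
\|Y_r-u_r\|_B&\leq K\rho^{1/2}|u_r|,\label{eq:2}\\
|u_{r/2}-u_r(\cdot/2)|&\leq K\rho^{1/2}|u_r|.\label{eq:3}
\end{align}
\end{lem}

\begin{proof}
Let $w$ be as in \eqref{eq:1}; such points exist because $q\in\ol W$. Put $y=(w-q)/r$. Proposition~\ref{prop:approx} for $z=w$, followed by a translation, gives $u\in\g(C)$ with $\|Y_r-u\|_{y+S}\leq K\rho^{1/2}|u|$. As $B\subseteq y+S$, projecting yields $|u_r-u|\leq K\rho^{1/2}|u|$. So the estimate also holds with $u_r$ in place of $u$. Evaluation at $y$ gives \eqref{eq:1}, and restriction to $B$ gives \eqref{eq:2}. Restricting to $\frac12B$ and projecting gives \eqref{eq:3}.
\end{proof}

\begin{thm}[Leading terms]\label{thm:lead}
Let $Y\neq0$ be conformal on the connected open set $W$, and let $q=0$ be accessible. Then there exist $\delta>0$ and a homogeneous $P\in\g(C_q)\setminus\{0\}$ of degree $m\in\{0,1,2\}$ such that
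\[ Y(w)=P(w)+O(|w|^{m+\delta})\quad\text{as }w\to q\text{ in }W. \]
\end{thm}

\begin{proof}
Choose $r_0$ small and put $r_k=2^{-k}r_0$ and $a_k=|u_{r_k}|$. Corollary~\ref{cor:uc} and \eqref{eq:2} show that $a_0>0$. By \eqref{eq:3},
\[ (\tfrac14-Kr_k^{1/2})a_k\leq a_{k+1}\leq(1+Kr_k^{1/2})a_k. \]
As $\sum_kr_k^{1/2}<\infty$, the sequence $a_k$ is bounded above, and $a_k/r_k^2$ is bounded away from $0$.

Write $u_{r_k}=\sum_{m=0}^2r_k^mv_k^m$ with $v_k^m$ homogeneous of degree $m$. Fix an irrational $\eta\in(0,\frac12)$. Suppose that $a_k=O(r_k^\beta)$ for some $\beta\in\mathbb N_0\eta$; this is true for $\beta=0$. Then \eqref{eq:3} gives $|v^m_{k+1}-v^m_k|=O(r_k^{\beta+\eta-m})$, where the exponent is non-zero. Summing geometric series, we find
\[ u_{r_k}=\sum_{m<\beta+\eta}r_k^mv^m+O(r_k^{\beta+\eta}),\qquad v^m=\lim_kv_k^m. \]
If all these limits vanish, we may replace $\beta$ by $\beta+\eta$. The lower bound on $a_k$ prevents $\beta>2$, so at some step one limit is non-zero. As $v^m=0$ for $m<\beta$, exactly one limit $P=v^m$ is non-zero. Put $\delta=\beta+\eta-m\in(0,\frac12)$. Now apply \eqref{eq:1} with $cr_{k+1}<|w|\leq cr_k$.
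\end{proof}

\begin{cor}\label{cor:dim}
If $M$ is connected and $x\in M$, then every vector space of conformal vector fields on $M$ has dimension at most $2n+\dim\fl(C_x)$.
\end{cor}

\begin{proof}
Filter the space by the degree of the leading term at $x$. The associated graded space embeds into $\g(C_x)$.
\end{proof}

\section{Timelike flows on bounded domains}\label{sec:4}

A {\it causal curve} is a locally Lipschitz curve $\gamma$ with $\gamma'\in C_\gamma$ almost everywhere. We write $x\leq y$ if there is one from $x$ to $y$. We assume from now on that $M$ has a {\it time function}, i.e., a smooth function $T$ with $dT>0$ on each $C_x\setminus\{0\}$. Since $M$ may be replaced by a neighborhood of the closure of the domain, $T$ is only needed there. A set is {\it causally convex} if it contains every causal curve whose endpoints it contains.

On a compact set, the length of a causal curve is at most a constant times the increase of $T$. Uniform limits of causal curves of bounded length are causal (cf.\ \cite{Mi19}). Hence $\leq$ is a closed partial order on every bounded domain $W$. By causal convexity, every timelike flow on $W$ preserves it.

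\subsection{The tips of a timelike flow}

\begin{lem}\label{lem:order}
In every chart there is a $K$ such that, for small $\rho$ and $|x|,|y|\leq\rho$, the following hold.
\begin{itemize}
\item[\rm(a)] If $x\leq y$, then every causal curve from $x$ to $y$ has length at most $K|y-x|$, and $\dist(y-x,C_0)\leq K\rho|y-x|$.
\item[\rm(b)] If $\dist(y-x,E\setminus C_0)\geq K\rho|y-x|$, then the segment from $x$ to $y$ is causal.
\end{itemize}
\end{lem}

\begin{proof}
(a) While the curve remains in a fixed compact neighborhood of $0$, its length is at most $K(T(y)-T(x))\leq K|y-x|$. So it stays within distance $K\rho$ of $0$. There $\dist(\gamma',C_0)\leq K\rho|\gamma'|$, and we integrate.

(b) Put $v=y-x$ and suppose that $v\notin C_z$ for some $|z|\leq\rho$. Choose a unit vector $\phi\in C_z^\star$ with $\phi(v)<0$. Then $v-K\rho|v|\phi$ lies in $C_0$ and has distance more than $K\rho|v|$ from $C_z$. For $K>2L$ this contradicts the Lipschitz condition.
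\end{proof}

In the rest of this section, $W$ is a bounded domain with a timelike flow $(\alpha_t)$ generated by $Z$.

\begin{lem}\label{lem:tips}
\begin{itemize}
\item[\rm(a)] For $x\in W$ and compact $\Lambda\subseteq W$, there is a $t>0$ with $\alpha_{-t}x\leq y\leq\alpha_tx$ for all $y\in\Lambda$.
\item[\rm(b)] There are points $p,q\in\ol W$, the {\rm tips}, with $\alpha_t\to p$ for $t\to-\infty$ and $\alpha_t\to q$ for $t\to\infty$, uniformly on compact subsets of $W$.
\item[\rm(c)] The tip $q$ is accessible. In a chart centered at $q$, every compact $\Lambda\subseteq-C_q^\circ$ satisfies $r\Lambda\subseteq W$ for small $r>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Call $x$ and $y$ equivalent if $\alpha_{-t}x\leq y\leq\alpha_tx$ for some $t$. This is an equivalence relation. By Lemma~\ref{lem:order}(b), all $y$ near $x$ satisfy these inequalities for one fixed $t$. Now use connectedness and compactness.

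(b) An orbit is a causal curve in the compact set $\ol W$. It has finite length, so it converges at both ends. By (a) and Lemma~\ref{lem:order}(a), all other orbits have the same limits, locally uniformly.

(c) We first show that every point near $q=0$ lies in the future of a point of $W$. Let $\gamma\colon[0,\ell]\to M$ be a short final piece of an orbit, parametrized by arc length, with $\gamma(\ell)=q$. Fix a unit vector $e\in C_q^\circ$. By the Lipschitz condition there is a $K$ such that
\[ v+K|z-z'|\,|v|\,e\in C_z\quad\text{for }v\in C_{z'}\text{ and }z,z'\text{ near }q. \]
For small $w\in E$, put $\sigma(t)=|w|(e^{K(\ell-t)}-1)$ and $\tilde\gamma=\gamma+w-\sigma e$. Then $|\tilde\gamma-\gamma|\leq|w|+\sigma$ and $\tilde\gamma'=\gamma'+K(|w|+\sigma)e$. So $\tilde\gamma$ is causal. It ends at $w$, and for small $w$ it starts in $W$.

By causal convexity, a point near $q$ therefore belongs to $W$ as soon as it precedes a point of $W$. Choose $\ol{B_0}\subseteq-C_q^\circ$. For small $r$, Lemma~\ref{lem:order}(b) shows that the points of $w+r\ol S$ precede $w$. It also shows that the points of $r\Lambda$ precede all points of $W$ close enough to $q$.
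\end{proof}

Reversing the cones and the flow gives the corresponding statements for $p$. The same applies below.

\begin{prop}\label{prop:dich}
The leading term of $Z$ at $q$ is either quadratic or equal to $x\mapsto-\lambda x$ with $\lambda>0$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:lead} applies by Lemma~\ref{lem:tips}(c). The leading term is not constant, because an orbit whose velocity tends to a non-zero vector cannot converge. Suppose that it is $A\in\fl(C_q)$. For $x\in-C_q^\circ$ we have $Ax=\lim_{r\to0}r^{-1}Z(rx)\in C_q$. So Lemma~\ref{lem:lin}(a) applies to $-A$.
\end{proof}

In the second case we call the tip {\it non-degenerate}.

\begin{lem}\label{lem:euler}
Condition {\rm(E)} implies that both tips are non-degenerate.
\end{lem}

\begin{proof}
Suppose that $Z=O(|x|^2)$ at $q=0$. Then $\|Z_r\|_B=O(r^2)$ by \eqref{eq:2}. Let $u_r$ be the projection of $Y_r$. For small $r$ it is non-zero, and \eqref{eq:2} shows that $\|Y_r\|_B$ and $\|Y_r\|_{L^{2n}(B)}$ are both comparable to $|u_r|$. Taking $L^{2n}(B)$-norms in
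\[ \mu Y_r=r^{-1}(dY_r\,Z_r-dZ_r\,Y_r) \]
gives $|\mu||u_r|\leq Kr|u_r|$. This is false for small $r$.
\end{proof}

\subsection{The Jordan algebra of a modular flow}

We order $T_qM$ by the cone $C_q$.

\begin{prop}\label{prop:lin}
If $q$ is non-degenerate, there is a homeomorphism $\psi\colon W\to-C_q^\circ$ which is an order isomorphism and satisfies $\psi\circ\alpha_t=e^{-\lambda t}\psi$.
\end{prop}

\begin{proof}
In a chart centered at $q$ we have $Z(x)=-\lambda x+O(|x|^{1+\delta})$ on $W$. Near $q$ this gives $|\alpha_tx|\leq e^{-\lambda t/2}|x|$ for $t\geq0$. Moreover, $y(t)=e^{\lambda t}\alpha_tx$ satisfies $|y'|\leq K|\alpha_tx|^\delta|y|$. By Gr\"onwall's inequality and Lemma~\ref{lem:tips}(b), the limit
\[ \psi(x)=\lim_{t\to\infty}e^{\lambda t}\alpha_tx \]
exists locally uniformly on $W$, and $\psi(x)=x+O(|x|^{1+\delta})$ near $q$. Clearly $\psi\circ\alpha_t=e^{-\lambda t}\psi$.

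If $x\leq y$, then $\alpha_tx\leq\alpha_ty$, and Lemma~\ref{lem:order}(a) gives $\psi(y)-\psi(x)\in C_q$.

Let $v\in-C_q^\circ$. By Lemma~\ref{lem:tips}(c), the maps $x\mapsto r^{-1}\psi(rx)$ are defined on a closed ball about $v$ for small $r$. They converge there uniformly to the identity, so they take the value $v$ by Brouwer's theorem. As $\psi(W)$ is invariant under dilations, it contains $-C_q^\circ$. Pick $x$ with $\psi(x)\in-C_q^\circ$. Each $y\in W$ precedes some $\alpha_tx$, so that $\psi(y)\in e^{-\lambda t}\psi(x)-C_q\subseteq-C_q^\circ$. Thus $\psi(W)=-C_q^\circ$.

Suppose now that $\psi(y)-\psi(x)\in C_q$. For $s>0$ we have
\[ \psi(\alpha_sy)-\psi(x)=\psi(y)-\psi(x)-(1-e^{-\lambda s})\psi(y)\in C_q^\circ. \]
Lemma~\ref{lem:order}(b) gives $\alpha_tx\leq\alpha_{t+s}y$ for large $t$, hence $x\leq\alpha_sy$. Letting $s\to0$, we obtain $x\leq y$. In particular $\psi$ is injective, and it is a homeomorphism by invariance of domain.
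\end{proof}

We need two known results.
\begin{itemize}
\item {\it Walsh's Theorem} \cite{Wa20}: Let $C$ be a pointed generating closed convex cone in a finite-dimensional space, without one-dimensional direct factors. If $f$ is a bijection of $C^\circ$ with $x\leq y\Leftrightarrow f(y)\leq f(x)$, then $f$ is homogeneous of degree $-1$ and $C^\circ$ is a symmetric cone.
\item {\it The Finslerian Myers--Steenrod Theorem} \cite{MT17}: Let two manifolds carry locally Lipschitz fields of norms. Then every bijection preserving the associated length metrics is a $C^1$-diffeomorphism.
\end{itemize}

\begin{thm}[Classification of non-degenerate flows]\label{thm:main}
Suppose that both tips are non-degenerate, as is the case under {\rm(E)}. Then $C_p^\circ$ is the positive cone $\jV_+$ of a simple euclidean Jordan algebra. There is a $C^1$-diffeomorphism $\Psi\colon W\to\jV_+$ with
\[ d\Psi(C_x)=\ol{\jV_+}\quad\text{for }x\in W,\qquad\Psi\circ\alpha_t=e^{\lambda t}\Psi. \]
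Moreover, $C_q\cong\ol{\jV_+}$, and the rates $\lambda$ at the two tips coincide.
\end{thm}

\begin{proof}
Proposition~\ref{prop:lin} gives order isomorphisms $\Psi\colon W\to C_p^\circ$ and $\psi\colon W\to-C_q^\circ$. They transform $\alpha_t$ into $e^{\lambda t}$ and $e^{-\lambda't}$, respectively. So $f=-\psi\circ\Psi^{-1}\colon C_p^\circ\to C_q^\circ$ and its inverse reverse the order. We apply Walsh's Theorem to the map $(x,y)\mapsto(f^{-1}(y),f(x))$ of $C_p^\circ\times C_q^\circ$. It shows that $\lambda=\lambda'$ and that this product is symmetric. Its indecomposable factor $C_p^\circ$ is therefore the positive cone of a simple euclidean Jordan algebra \cite[Ch.~III]{FK94}.

It remains to show that $\Psi$ is differentiable. On $W$ we define
\begin{align*}
d(x,y)&=\inf\{t\geq0:\alpha_{-t}x\leq y\leq\alpha_tx\},\\
N_x(v)&=\inf\{t\geq0:tZ(x)\pm v\in C_x\}.
\end{align*}
As $Z(x)\in C_x^\circ$, the $N_x$ form a locally Lipschitz field of norms. We have $\alpha_{\pm t}x=x\pm tZ(x)+o(t)$. So Lemma~\ref{lem:order}, in a chart centered at $x_0\in W$, gives
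\[ d(x,y)/N_{x_0}(y-x)\to1\quad\text{as }x,y\to x_0,\ x\neq y. \]
Hence $d$ and $N$ define the same length metric. The same construction applies to $\jV_+$ with the flow $e^{\lambda t}$, and $\Psi$ preserves $d$. So $\Psi$ is a $C^1$-diffeomorphism. Since it is an order isomorphism, Lemma~\ref{lem:order} shows that its differential maps $C_x$ onto $\ol{\jV_+}$. The same argument for $\psi$ gives $C_x\cong C_q$.
\end{proof}

\begin{rem}\label{rem:sharp}
(a) Every simple euclidean Jordan algebra of rank at least $2$ occurs, since $\jV_+\cong\mathcal D_\jV$ is a bounded domain in $\jV$.

(b) Both tips are needed. For every cone $C$, the dilations of $C^\circ$ form a modular timelike flow with a non-degenerate past tip.

(c) Non-degeneracy is needed. Minkowski space is a bounded domain in the Einstein universe $\R\times\mathbb S^{n-1}$, and its time translations are degenerate at both tips.

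(d) If $Z$ extends to a $C^1$ vector field near a tip, non-degeneracy means that its derivative there is non-zero. It is automatic at a tip $q$ with $\fl(C_q)^{(1)}=\{0\}$.
\end{rem}

\section{Small double cones}\label{sec:5}

We now show that degenerate flows do not occur on small scales. A {\it double cone with vertices $p,q$} is a bounded domain $W$ with $p,q\in\ol W$ and $p\leq w\leq q$ for all $w\in W$.

The tips of a timelike flow on a double cone are its vertices. Indeed, every point of $W$ precedes the future tip $q'$, so that $T(q)\leq T(q')$. The increase of $T$ along causal curves from $\alpha_tw$ to $q$ therefore tends to $0$ as $t\to\infty$, and $q'=q$.

\begin{thm}\label{thm:small}
Fix a chart of $M$ and a vector $e\in C_0^\circ$. There is an $\eps_0>0$ such that, for $0<\eps<\eps_0$, every timelike flow on a double cone $W$ with vertices $p=-\eps e$ and $q=\eps e$ is non-degenerate at both tips. Hence Theorem~\ref{thm:main} applies to it.
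\end{thm}

\begin{proof}
By symmetry it suffices to treat $q$. We use Lemma~\ref{lem:scales} for $C=C_0$, with $B_0$ centered at $-e$ and $\ol{B_0}\subseteq-C^\circ$. Then $2e+\ol S$ is a compact subset of $C^\circ$. We decrease $c$ so that $2e+y+\ol S\subseteq C^\circ$ for $|y|\leq c$. Put $\theta=\eps^{1/2}$. The constants below are independent of $\eps$, $W$ and $Z$.

Let $r\leq\eps$ and let $w\in W$ satisfy $|w-q|\leq cr$. For small $\eps$, Lemma~\ref{lem:order}(b) shows that the points of $w+r\ol S$ precede $w$. They also lie in the future of all points of $W$ close enough to $p$. So $q$ is accessible at all scales $r\leq\eps$. The same holds for $p$, with $-B$ and $-S$ in place of $B$ and $S$.

Let $u_r$ be the projection of $Z(q+r\,\cdot)$ onto $\g(C)$. Write $u_r=u_r'+u_r''$, with $u_r'$ affine and $u_r''$ homogeneous quadratic. As $q+\eps B=p-\eps B$, the projection of $Z(p+\eps\,\cdot)$ on $-B$ is $u_\eps(\cdot-2e)$. Orbits have finite length, so $Z(w)\to0$ along some sequence $w\to p$. Applying \eqref{eq:1} at $p$, we obtain $|u_\eps(-2e)|\leq K\theta|u_\eps|$. The injectivity in Proposition~\ref{prop:liouville} now gives
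\[ |u_\eps''|\leq K|u_\eps''(-2e)|\leq K(|u_\eps'|+\theta|u_\eps|). \]
So there is a fixed $\eta\in(0,1]$ such that, for small $\eps$,
\begin{equation}\label{eq:cone}
|u_r'|\geq\eta|u_r''|
\end{equation}
holds for $r=\eps$. If \eqref{eq:cone} holds for some $r\leq\eps$, then $|u_r|\leq2|u_r'|/\eta$, and \eqref{eq:3} gives
\[ |u_{r/2}'|\geq(\tfrac12-K\theta/\eta)|u_r'|,\qquad\eta|u_{r/2}''|\leq(\tfrac14+K\theta)|u_r'|. \]
For small $\eps$, it follows that \eqref{eq:cone} holds for all $r=2^{-k}\eps$.

Suppose that the leading term $P$ of $Z$ at $q$ is quadratic. Then $r^{-2}u_r$ converges to the projection $u$ of $P$, and \eqref{eq:2} gives $|P-u|\leq K\theta|u|$. Hence $u\neq0$ and $|u'|\leq K\theta|u|$. For small $\eps$ this contradicts \eqref{eq:cone}.
\end{proof}

Together with Theorem~\ref{thm:main}, this proves the Main Theorem. The double cones in Theorem~\ref{thm:small} contain the ball $q+\eps B$ about the origin, so we also obtain:

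\begin{cor}\label{cor:local}
For $x\in M$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] For some chart centered at $x$, some $e\in C_x^\circ$ and arbitrarily small $\eps$, there is a double cone with vertices $\pm\eps e$ that carries a timelike flow.
\item[\rm(b)] For some such chart, vector $e$ and arbitrarily small $\eps$, there is a double cone with vertices $\pm\eps e$ that carries a timelike flow conjugate to dilations of a cone $\jV_+$.
\end{itemize}
If they hold, then a neighborhood of $x$ is causally $C^1$-diffeomorphic to an open subset of a simple euclidean Jordan algebra.
\end{cor}

For a Lorentzian metric which is merely locally Lipschitz, the Jordan algebra is $\R^{1,n-1}$. A small double cone with a timelike conformal flow is then conformal to a double cone in Minkowski space. Up to a constant change of speed, the flow is the one of Hislop and Longo.

\section{Causal flag manifolds and their open orbits}\label{sec:6}

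We say that a causal manifold is {\it isomorphic to a bounded domain} if a smooth causal diffeomorphism maps it onto a bounded domain in some causal manifold. The closure of the image is a Penrose compactification. The cones on its boundary need not be isomorphic to those in its interior.

\begin{cor}\label{cor:penrose}
Let $E$ carry the constant field defined by an indecomposable cone $C$. Then $C^\circ$ is isomorphic to a bounded domain if and only if it is a symmetric cone. In particular, $E$ has a Penrose compactification only if $C^\circ$ is symmetric.
\end{cor}

\begin{proof}
The vector field $Z(x)=x$ generates a timelike flow on $C^\circ$, and $[Z,Y]=-Y$ for constant $Y$. So the first assertion follows from Theorem~\ref{thm:main} and Remark~\ref{rem:sharp}(a). The second follows because $C^\circ$ is causally convex in $E$.
\end{proof}

\begin{thm}\label{thm:hom}
Let the connected Lie group $G$ act effectively and transitively on a causal manifold $M$, preserving the cones. Let $W\subseteq M$ be a wedge region of an Euler element $h\in\g$.
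\begin{itemize}
\item[\rm(a)] If $W$ is isomorphic to a bounded domain, then $\g$ embeds into $\fco(\jV)$ for a simple euclidean Jordan algebra $\jV$, and $h$ is mapped to the generator of the dilations. Moreover, $M$ is locally isomorphic, as a causal homogeneous space, to an open orbit in $\hat\jV$.
\item[\rm(b)] If $W$ is a bounded domain in an open subset of $M$, then $\g\cong\fco(\jV)$ and $M$ is a covering of the causal flag manifold $\hat\jV$.
\end{itemize}
Here $M$ itself need not have a time function.
\end{thm}

\begin{proof}
(a) By Corollary~\ref{cor:uc}, $\g$ acts faithfully on $W$ by conformal vector fields. So (E) holds, and Theorem~\ref{thm:main} provides $\Psi\colon W\to\jV_+$.

Endow $T_xW$ with the Hessian form of Lemma~\ref{lem:hess} for the cone $C_x$, taken at the point $Z(x)$. The cone field is constant in suitable smooth local frames, so this is a smooth Riemannian metric. The map $\Psi$ is an isometry onto the corresponding metric of $\jV_+$, and is therefore smooth. By \eqref{eq:SV}, \eqref{eq:kill} with $L=0$, and Proposition~\ref{prop:korn}, it maps $\g$ into $\g(\ol{\jV_+})=\fco(\jV)$. The image is infinitesimally transitive on $\jV_+$. So the corresponding subgroup has an open orbit in $\hat\jV$, with the same isotropy algebra and the same cone as $M$. Finally $\lambda=1$, because the non-zero eigenvalues of $\ad h$ have modulus $1$.

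(b) Now the tips $p$ and $q$ are points of $M$, fixed by the flow. Its linearizations there are $e^t$ and $e^{-t}$. So $\ad h$ acts on the $n$-dimensional spaces $\g/\g_p$ and $\g/\g_q$ by opposite scalars $\pm1$. Hence $\g$ contains both eigenspaces $\fco(\jV)_{\pm1}(h)$, and these generate $\fco(\jV)$. The stabilizer $\g_p$ is the sum of the $0$-eigenspace and one of the other two. It is thus the parabolic subalgebra of a point of $\hat\jV$, and $M=G/G_p$ covers $G/N_G(\g_p)=\hat\jV$.
\end{proof}

Part (b) yields the list of \cite[Thm.~2.5]{Ne25}, for indecomposable cones and up to coverings, without assuming that $G$ is semisimple or that the stabilizers are parabolic.

Part (a) applies to every irreducible non-compactly causal symmetric space that is not of Cayley type. Its isotropy representation is irreducible, so its cones are indecomposable. If a wedge region of such a space is isomorphic to a bounded domain, then the space is locally an open symmetric orbit in $\hat\jV$, i.e., a Makarevi\v c space \cite{Ma73}. This is a converse to the description of wedge regions in \cite[\S3.3]{Ne25}. For the maximal causal structure, the wedge regions are causally convex \cite[Lemma~5.2, Thm.~5.7]{MNO24}. Among these spaces, therefore, only those which are locally Makarevi\v c spaces can have a Penrose compactification.

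\begin{ex}
The space ${\rm SL}_3(\R)/{\rm SO}_{1,2}(\R)_e$ has dimension $5$. The only simple euclidean Jordan algebra of this dimension is $\R^{1,4}$. The invariant quadratic form of the isotropy representation is unique up to a scalar and has signature $(3,2)$. So no invariant cone is Lorentzian, and no wedge region of this space is isomorphic to a bounded domain.
\end{ex}

\section{Perspectives and open problems}\label{sec:7}

\begin{prob}
Suppose that a timelike flow on a bounded domain has a degenerate tip. Is the domain then isomorphic to a euclidean Jordan algebra, with the flow acting by translations? The difficulty is that the quadratic leading term might take all its values in the boundary of the cone.
\end{prob}

\begin{prob}
Extend Theorem~\ref{thm:main} to decomposable cones without one-dimensional factors, so as to include the spaces of Cayley type. The flow may then contract the factors at different rates.
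\end{prob}

\begin{prob}
Does Corollary~\ref{cor:penrose} remain true if the cone field of the compactification is only continuous?
\end{prob}

\end{document}
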